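# A short construction of the TQFT associated to the LMO invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Cheptea and Le that the LMO invariant of rational homology spheres extends to a non-degenerate, anomaly-free TQFT, together with its truncations. The operator of a cobordism is characterized by its action on the invariants of manifolds with one boundary component. These invariants span a dense subspace, so the gluing and identity axioms reduce to the existence of the operator. Existence follows from one congruence for the maps $\iota_n$.

---

Le, Murakami and Ohtsuki [13] used the Kontsevich integral to define an invariant $Z^{LMO}$ of closed 3-manifolds, with values in a ring $K$ of trivalent graphs. Murakami and Ohtsuki [15] extended it to manifolds with boundary, with an anomaly in the gluing law. Cheptea and Le [7] removed the anomaly by passing to semi-Lagrangian cobordisms. They obtained a non-degenerate TQFT whose space in genus $g$ is the $K$-module $V_g$ of chord diagrams on $g$ intervals. Their proof uses a Kontsevich integral for trivalent graphs, an isomorphism between diagrams on graphs and on intervals, and realization theorems for string links and for homology spheres.

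The simplest later construction known to us is that of Cheptea, Habiro and Massuyeau [6]. It avoids graphs by puncturing the surfaces. It then needs a category of "top-substantial" diagrams, a Gaussian computation of the gluing, a normalizing series, and a quotient to return to closed surfaces.

Both papers attach a series of diagrams to every cobordism and study how these series compose. We attach a series $\zeta(H)$ only to a manifold $H$ with one boundary component, and define the operator of a cobordism $W$ by
$$\tau(W)\,\zeta(H)=\zeta(W\circ H).$$
The proof of the main result, Theorem 3.1, has three steps:

- The series $\zeta(W\circ H)$ depends linearly and continuously on $\zeta(H)$ (Propositions 1.5 and 2.7).
- The series $\zeta(H)$ span a dense subspace of $V_g$ (3.2). No realization theorem is needed for this.
- Hence $\tau(W)$ exists and is unique. Independence of choices, absence of anomaly and the identity axiom then need no computation (3.3).

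Several ideas are borrowed. Determining operators by their action on states is the principle of the universal construction [5], and density is already used in [7], for the identity axiom and for passing to the limit. Gluing by surgery is as in [15, 16], and the one-sided Lagrangian condition comes from [6]. Proposition 2.4 adapts a theorem of Bar-Natan, Garoufalidis, Rozansky and Thurston [4, Proposition 1.3], stated there for closed diagrams of degree at most $n$. We need it in all degrees and in the presence of arcs, so we prove it.

Section 1 presents cobordisms by tangles, and Section 2 proves the congruence. Section 3 constructs the TQFT. It ends with a comparison with [7], including two formulations there that need correction. Section 4 treats the Casson–Walker–Lescop invariant.

**0.1 Chord diagrams.** Let $\Gamma$ be a compact oriented 1-manifold and $S$ a finite set of colours. A *diagram* is a dashed uni-trivalent graph with a cyclic order at each trivalent, or *internal*, vertex. Each univalent vertex is either attached to $\Gamma$ or is a *leg* coloured by an element of $S$. The degree is half the number of vertices. A *chord* is an edge with both ends on $\Gamma$, and a *strut* is an edge joining two legs.

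Let $\mathcal A(\Gamma;S)$ be the degree completion of the rational span of diagrams modulo AS, IHX and STU. It is a module over $K=\mathcal A(\emptyset)$, the product being disjoint union. Put
$$V_g=\mathcal A(\uparrow_g)=K\,\widehat\otimes\,\mathcal A_c(\uparrow_g),$$
where $\uparrow_g$ consists of $g$ intervals and $\mathcal A_c$ is spanned by the diagrams with no closed dashed component. *Conjugation* is the map $\overline D=(-1)^{\deg D}D$.

We use the following facts from [2, 3].

- $\mathcal A_c(\uparrow_g)$ is topologically spanned by diagrams consisting of chords.
- $\mathcal A_c(\uparrow_1)$ is a commutative power series algebra on its primitive elements. These are spanned by the diagrams with connected dashed graph.
- The map $\chi$, which averages all ways of attaching the $x$-coloured legs to a new interval $x$, is an isomorphism of coalgebras. Its inverse erases the interval, up to diagrams with more internal vertices.

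## 1. The category of cobordisms

**1.1 Tangles.** A tangle of *type* $(g,h)$ is a framed oriented tangle in a cube, consisting of closed components, $g$ lower arcs and $h$ upper arcs. The $i$-th lower (upper) arc joins the points $2i-1$ and $2i$ of the bottom (top) face. Upper arcs run from left to right, and lower arcs from right to left. Stacking $X$ of type $(g,h)$ on $Y$ of type $(f,g)$ gives a tangle $X\circ Y$ of type $(f,h)$, with $g$ new closed components.

Linking numbers and framings are computed from the signed crossings of a blackboard diagram, so they add under stacking. Let $A_X$ be the linking matrix of the closed components of $X$. We call $X$ *regular* if $\det A_X\ne0$, the empty determinant being $1$.

For a regular tangle $J$ of type $(0,g)$, with full linking matrix $\begin{pmatrix}A_J&B^T\\ B&C\end{pmatrix}$, put
$$\Lambda_J=C-BA_J^{-1}B^T.$$
For $X$ of type $(g,h)$, let $Q_X$ be the linking matrix of its lower arcs and closed components, in this order. For a $g\times g$ matrix $\Lambda$ put $Q_X(\Lambda)=Q_X+(\Lambda\oplus0)$. Eliminating $B$ by means of the rows and columns of $A_J$ gives
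$$A_{X\circ J}\sim A_J\oplus Q_X(\Lambda_J),\tag{1.1}$$
where $\sim$ is congruence by a rational matrix of determinant $1$.

**1.2 Cobordisms.** Let $N_g$ be the exterior of $g$ trivial upper arcs in the cube. Let $\Sigma_g=\partial N_g$, and let $\overline{N_g}$ be the complementary handlebody in $S^3$. The curve $b_i\subset\Sigma_g$ is the meridian of the $i$-th arc. The curve $a_i$ follows its framing and returns along the top face. Let $L^a$ and $L^b$ be the spans of these two families in $H_1(\Sigma_g)$. Homology has rational coefficients throughout.

A *cobordism* $W:g\to h$ is a compact connected oriented 3-manifold whose boundary is identified with $-\Sigma_g\sqcup\Sigma_h$. It is taken up to homeomorphisms respecting this identification, and we cap off spherical boundary components when convenient. Its *filling* is $\widehat W=N_g\cup W\cup\overline{N_h}$. A *state* of genus $g$ is a cobordism $0\to g$ whose filling is a rational homology sphere.

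A tangle $X$ of type $(g,h)$ defines a cobordism $W(X)$. Place the cube $D^2\times I$ in $S^2\times I$, do surgery on the closed components, and remove tubes around the arcs. The framings identify the top with $\Sigma_h$ and, after a reflection in a horizontal plane, the bottom with $-\Sigma_g$. The filling of $W(X)$ is surgery on a link with matrix $Q_X$. In particular, for $J$ of type $(0,g)$, the cobordism $W(J)$ is a state exactly when $J$ is regular.

**1.3 Lemma.** *Every cobordism is of the form $W(X)$, and $W(X\circ Y)=W(X)\circ W(Y)$.*

*Proof.* Attach 2-handles to $W$ along the curves $b_i$ of both boundary components. The result is bounded by two spheres, and $W$ is the exterior in it of the framed cocores. By the Lickorish–Wallace theorem [14], this manifold is obtained from $S^2\times I$ by surgery on a link. By general position the cocores miss the surgery tori, and both the cocores and the link miss one fibre $\{pt\}\times I$. They therefore form a tangle in the cube.

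For the second claim, stack two copies of $S^2\times I$, do surgery on the closed components of $X$ and $Y$, and remove tubes around all their arcs. This gives $W(X)$ and $W(Y)$ glued along a sphere with $2g$ holes. Each new closed component leaves a boundary torus made of two annuli, one from each side. The framing curve crosses each annulus once and bounds a meridian disc of the surgery solid torus. So this solid torus is a product region between the two annuli, and attaching it identifies them as the framings prescribe. $\square$

**1.4 The categories.** Write $L_-$ and $L_+$ for the images in $H_1(W)$ of a subspace $L$ coming from the bottom and from the top. We call $W$ *Lagrangian* if $\widehat W$ is a rational homology sphere and $L^b_-\subseteq L^b_+$. It is *semi-Lagrangian* if also $L^a_+\subseteq L^a_-$. The semi-Lagrangian cobordisms are the morphisms of the category $\mathfrak Q$ of [7]. The same conditions over $\mathbb Z$ define its subcategory $\mathfrak Z$.

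There are two symmetries.

- Fix an orientation-reversing involution $t$ of $\Sigma_g$ exchanging $L^a$ and $L^b$, for instance a connected sum of diagonal reflections of tori. The *transpose* $W^t:h\to g$ is the oriented manifold $W$ with both parametrizations composed with $t$. Transposition reverses composition. A cobordism $W$ lies in $\mathfrak Q$ exactly when both $W$ and $W^t$ are Lagrangian.
- The *mirror image* $\overline W$ is $W$ with the opposite orientation, reparametrized by the reflection in the plane of the tangle diagrams. Thus $\overline{W(X)}=W(\overline X)$, where $\overline X$ has all crossings switched. This operation preserves composition, $L^a$ and $L^b$.

The orientation-reversed cobordism $h\to g$ is $-W=\overline{W^t}$.

**1.5 Proposition.** *Let $W=W(X)$ and $Q=Q_X$. The following are equivalent:*

1. *$W$ is Lagrangian;*
2. *$\det Q\ne0$, and the upper left $g\times g$ block $R$ of $Q^{-1}$ is zero;*
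3. *$W\circ H$ is a state for every state $H$ of genus $g$.*

*If they hold, then $Q(\Lambda)$ has the same determinant and signature as $Q$ for every real symmetric $\Lambda$.*

*Proof.* Each condition implies $\det Q\neq0$; for (3), take $H=N_g$. So assume $\det Q\ne0$.

The space $H_1(W\cup\overline{N_h})=H_1(W)/L^b_+$ is generated by the column $\mu$ of meridians of the lower arcs and closed components. Their longitudes form the column $Q\mu$. The only relations say that the longitudes of the closed components vanish. Hence the bottom classes $a_i$ form a basis, and $b=Ra$ up to signs. This proves (1)$\Leftrightarrow$(2).

Next,
$$\det Q(\Lambda)=\det Q\cdot\det(I+R\Lambda).$$
If $R=0$, this is a non-zero constant, so no eigenvalue of $Q(s\Lambda)$ crosses zero for $0\le s\le1$. This proves the last assertion, and (3) follows by (1.1).

If $R\ne0$, choose an integer column $v$ for which $m=v^TRv$ is a non-zero integer. Clasps and kinks give a tangle $J$ with $A_J=(m)$, $B=v$ and $C=0$. Then $\Lambda_J=-vv^T/m$ and $\det(I+R\Lambda_J)=0$, so (3) fails. $\square$

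By (3), Lagrangian cobordisms form a category, and hence so do semi-Lagrangian ones. The same homology computation for a state $H=W(J)$ shows that the $b_i$ form a basis of $H_1(H)$ and that $a=\pm\Lambda_Jb$. Consequently
$$W(J)\in\mathfrak Q\ \Longrightarrow\ \Lambda_J=0.\tag{1.2}$$

## 2. The algebraic-combinatorial maps

**2.1 The Kontsevich integral.** Fix a rational even associator and a bracketing of $2g$ points for each $g$. The Kontsevich integral $Z$ [11, 12] is an isotopy invariant of tangles and satisfies $Z(X\circ Y)=Z(X)\circ Z(Y)$. It is computed from a blackboard diagram by gluing group-like local factors:

- a crossing of sign $\pm$ gives $\exp(\pm c/2)$, where $c$ is a chord between the two strands;
- a cup, cap or change of brackets gives a series of even degrees with constant term $1$.

Thus the degree one part of $Z(X)$ records the linking matrix, and $Z(\overline X)=\overline{Z(X)}$.

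Let $\nu$ be the value of the zero-framed unknot. Define $\check Z(X)$ by inserting $\nu$ into every closed component and every lower arc of $Z(X)$. The place of insertion does not matter, so
$$\check Z(X\circ Y)=\check Z(X)\circ\check Z(Y).\tag{2.1}$$

**2.2 The maps $\iota_n$.** Fix $n\ge0$. If $D$ has exactly $2k$ legs of colour $x$, let $\pi^x_k(D)$ be the sum over all ways of joining them in pairs. Each resulting loop without vertices is replaced by the scalar $-2n$. For other diagrams put $\pi_k^x(D)=0$. These maps are continuous and $K$-linear, and they commute for different colours.

The map $\iota_n$ of [13] removes all circles from $\Gamma$. Cut the circles open, apply $\chi^{-1}$ to the resulting intervals, and apply $\pi^x_n$ for each new colour $x$ (see [4, Lemma 1.1]). The cuts do not matter. Indeed, the ambiguity consists of sums in which one edge is attached in turn next to each $x$-leg [3], and these cancel by AS once the $x$-legs are paired. The circles can be removed in any order.

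Let $*$ be an auxiliary colour, and write
$$u\equiv v\quad\text{if }u-v\text{ is in the image of }\pi^*_{n+1}.$$
This is the relation $P_{n+1}$ of [13]. The image is closed because $\pi^*_{n+1}$ is homogeneous. We keep track of this congruence in *all* degrees. Mere equality in degrees $\le n$ would be lost on applying $\iota_n$, which lowers degrees.

**2.3 Lemma.**

*(a) If $D$ has $2k$ legs of colour $x$ and $s$ is the strut with both ends coloured $x$, then $\pi^x_{k+1}(sD)=2(k-n)\,\pi_k^x(D)$.*

*(b) Congruent series agree in degrees $\le n$.*

*(c) Congruence is preserved by multiplication by $K$, by gluing on a fixed series of diagrams, and by $\chi^{\pm1}$, $\pi_n^x$ and $\iota_n$.*

*(d) If $k>n$, then $\pi_k^x(D)\equiv0$.*

*(e) If $y\ne x$ and $q\in\mathbb Q$, the substitution of colours $x\mapsto x+qy$ does not change $\pi_n^x(D)$ modulo $\equiv$.*

*Proof.* (a) Either the two ends of $s$ are joined to each other, which gives $-2n$, or $s$ is inserted into one of the $k$ joins of $D$, in one of two directions.

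(b) This is the argument for [13, Lemma 3.3]. Let $D$ have $2n+2$ legs of colour $*$. If two of them form a strut, then $\pi^*_{n+1}(D)=0$ by (a). If two are adjacent to the same internal vertex, then $D=0$ by AS. Otherwise they are adjacent to $2n+2$ distinct vertices. These survive the pairing, so the result has degree greater than $n$.

(c) All these operations commute with $\pi^*_{n+1}$.

(d) Group the pairings according to the partner of one fixed leg, and use induction on $k$.

(e) The substitution is $\exp(q\delta)$, where $\delta$ is the sum over all ways of recolouring one $x$-leg by $y$. It suffices to show that $\pi_n^x\delta(D)\equiv0$ when $D$ has $2n+1$ legs of colour $x$. Recolour these legs by $*$, add a strut with ends $*$ and $y$, and apply $\pi^*_{n+1}$. The result is $\pi_n^x\delta(D)$. $\square$

Let $A$ be an invertible symmetric rational matrix indexed by $S$. Put $[A]=\frac12\sum_{x,y}A_{xy}s_{xy}$, where $s_{xy}$ is the strut with ends $x$ and $y$. Let $P\in\mathcal A(\Gamma;S)$ be a series of diagrams without struts. The *Gaussian integral* $G(A,P)\in\mathcal A(\Gamma)$ is the sum over all ways of joining the legs of $P$ in pairs, a join of an $x$-leg to a $y$-leg having weight $-(A^{-1})_{xy}$.

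No loops without vertices arise, so $G$ does not depend on $n$. The sum converges, because each leg is adjacent to a surviving vertex and each such vertex carries at most three legs.

**2.4 Proposition.** *For every $n$,*
$$\Big(\prod_{x\in S}\pi_n^x\Big)\big(e^{[A]}P\big)\equiv\det(-A)^n\,G(A,P).$$

*Proof.* Substitutions $x\mapsto x+qy$ bring $A$ to diagonal form. They preserve the left side modulo $\equiv$, by Lemma 2.3(c),(e). They also preserve $\det A$ and the absence of struts in $P$. Finally they preserve $G$, since the weights $A^{-1}$ transform contragrediently. So let $A$ be diagonal, with entries $\alpha_x$.

If $D$ has $2k\le2n$ legs of colour $x$, then $n-k$ applications of (a) give
$$\pi_n^x\Big(\frac{(\alpha_xs_{xx}/2)^{n-k}}{(n-k)!}\,D\Big)=(-\alpha_x)^{n-k}\,\pi^x_k(D).$$
Hence the left side of the proposition is $\det(-A)^n$ times the part of $G(A,P)$ which comes from diagrams with at most $2n$ legs of each colour. The rest of $G(A,P)$ is congruent to zero by (d). $\square$

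**2.5 The invariant $\zeta$.** Let $J$ be a regular tangle of any type, and cut its closed components open. By 2.1, $\check Z(J)$ lifts to a group-like series on intervals. After applying $\chi^{-1}$ to all of them, this is the exponential of a series of connected diagrams, whose struts come from the degree one part. Factor out the struts between closed components and restore the arcs. We obtain
$$\check Z(J)=\chi\big(e^{[A_J]}P_J\big),$$
where the colours are the closed components and $P_J$ has no struts.

Let $c_\pm\in K$ be the value of $G(A_J,P_J)$ for the unknot with framing $\pm1$. It has constant term $1$. If $\sigma_\pm$ are the numbers of positive and negative eigenvalues of the matrix in question, define
$$\zeta(J)=c_+^{-\sigma_+}c_-^{-\sigma_-}\,G(A_J,P_J),\qquad\gamma_n(A)=\det(-A)^n\,c_+^{\sigma_+}c_-^{\sigma_-}\in K^\times.$$
Proposition 2.4 becomes
$$\iota_n\check Z(J)\equiv\gamma_n(A_J)\,\zeta(J)\qquad\text{for every }n.\tag{2.2}$$
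By Lemma 2.3(b), these congruences determine $\zeta(J)$. For a link $J$, their parts of degree $\le n$ are the definition of $Z^{LMO}$ of the surgered rational homology sphere, normalized as in [7].

Three properties follow directly from the definition.

- If $J$ has type $(0,g)$ and no closed components, then $\zeta(J)=Z(J)$.
- For a split union with a regular link $L$, we have $\zeta(J\sqcup L)=\zeta(J)\zeta(L)$.
- We have $\zeta(\overline J)=\overline{\zeta(J)}$. Indeed $G(-A,\overline P)=\overline{G(A,P)}$, because each join changes the sign of its weight and lowers the degree by one. In particular $\overline{c_+}=c_-$.

The next statement is the known invariance of the Kontsevich–LMO invariant [3, 6, 13, 15]. We recall how it follows from Kirby calculus.

**2.6 Proposition.** *For regular $J$ of type $(0,g)$, the series $\zeta(J)\in V_g$ depends only on the state $H=W(J)$. We denote it by $\zeta(H)$.*

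*Proof.* By Kirby's theorem ([8]; see [6, 15] for the relative form), two presentations of $H$ are related by isotopies and the following moves.

*Adding or deleting a split unknot with framing $\pm1$.* This preserves $\zeta$ by the choice of $c_\pm$.

*Reversing a closed component $x$.* This multiplies a term with $m$ legs of colour $x$ by $(-1)^m$ [11]. So it preserves $\iota_n\check Z$.

*Sliding a component $y$ over a closed component $x$.* We use the handle slide formula [10, 13, 15]. For a suitable representative of $\check Z(J)$ with $x$ cut open, the new value of $\check Z$ is obtained by doubling $x$ and inserting the new copy $x'$ into $y$. After applying $\chi^{-1}$, doubling is the substitution $x\mapsto x+x'$. By Lemma 2.3(c),(e), the move preserves $\iota_n\check Z$ modulo $\equiv$.

The last two moves also preserve $\gamma_n(A_J)$. By (2.2) they preserve $\zeta$. $\square$

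**2.7 Proposition (gluing).** *Let $J$ be regular of type $(0,g)$, let $X$ have type $(g,h)$, and suppose that $X\circ J$ is regular. Then for every $n$,*
$$\zeta(X\circ J)\equiv\gamma_n\big(Q_X(\Lambda_J)\big)^{-1}\,\iota_n\big(\check Z(X)\circ\zeta(J)\big).\tag{2.3}$$

*Proof.* Remove the circles of $J$ first. By (2.2), (2.1) and Lemma 2.3(c),
$$\gamma_n(A_{X\circ J})\,\zeta(X\circ J)\equiv\iota_n\big(\check Z(X)\circ\iota_n\check Z(J)\big)\equiv\gamma_n(A_J)\,\iota_n\big(\check Z(X)\circ\zeta(J)\big).$$
By (1.1), $\gamma_n(A_{X\circ J})=\gamma_n(A_J)\,\gamma_n(Q_X(\Lambda_J))$. $\square$

## 3. The TQFT

Let $K_{>N}$ be the ideal of series in $K$ with no terms of degree $\le N$. Put $K^{\le N}=K/K_{>N}$ and
$$V_g^{\le N}=K^{\le N}\otimes\mathcal A_c(\uparrow_g).$$
This is the quotient of $V_g$ by the closure of $K_{>N}V_g$, and it is the truncation by internal degree used in [7]. Let $V_g^\circ\subset V_g$ be the $K$-span of the vectors $\zeta(H)$ with $H\in\mathfrak Q(0,g)$.

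**3.1 Theorem.**

1. *The vectors $\zeta(H)$, where $\widehat H$ is an integral homology sphere, span over $\mathbb Q$ a dense subspace of $V_g$.*

2. *For every Lagrangian cobordism $W:g\to h$ there is a unique continuous $K$-linear map $\tau(W):V_g\to V_h$ such that $\tau(W)\zeta(H)=\zeta(W\circ H)$ for all states $H$. These maps satisfy*
$$\tau(W_2\circ W_1)=\tau(W_2)\,\tau(W_1),\qquad\tau(\Sigma_g\times I)=\mathrm{id}.$$
*For $g=h=0$, the map $\tau(W)$ is multiplication by $Z^{LMO}(\widehat W)$.*

3. *We have $\tau(\overline W)\,\overline v=\overline{\tau(W)v}$. There is a unique $K$-bilinear form $V_g^\circ\times V_g\to K$, continuous in the second variable, with $\langle\zeta(H),\zeta(H')\rangle=Z^{LMO}(H^t\circ H')$. For $W\in\mathfrak Q(g,h)$, the operator $\tau(-W)$ is the conjugate adjoint of $\tau(W)$:*
$$\big\langle\,\overline{\tau(-W)u},\,v\big\rangle=\big\langle\,\overline u,\,\tau(W)v\big\rangle\qquad(u\in V_h^\circ,\ v\in V_g).$$

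4. *For every $N$, all of this descends to the $K^{\le N}$-modules $V_g^{\le N}$.*

In the terms of [7], which follow Atiyah [1], part (1) is non-degeneracy [7, Theorem 3.2]. Part (2) comprises naturality, functoriality without anomaly, and normalization. Part (3) is the pseudo-Hermitian structure. Restricting to $\mathfrak Q$ or $\mathfrak Z$ gives the full and truncated TQFTs of [7].

**3.2 Non-degeneracy.** It suffices to obtain every diagram as the lowest-degree term of a rational combination of the vectors in (1). One then corrects degree by degree.

*Step 1: diagrams of chords.* This is the classical argument for the universality of $Z$ [2]. Realize a diagram $C$ of $d$ chords by $g$ upper arcs with $d$ double points. Since $e^{c/2}-e^{-c/2}=c+\cdots$, the signed sum of $Z$ over the $2^d$ resolutions is $C$ plus terms of higher degree. Each resolution presents a state with filling $S^3$. Thus these states span a dense subspace of $\mathcal A_c(\uparrow_g)$, and their $K$-span is dense in $V_g$.

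*Step 2: closed diagrams.* This case is a theorem of Le [9], and it also follows quickly from Step 1. Let $D$ be a connected closed diagram of degree $d$. Cut an edge lying on a cycle to get a connected diagram $D'$ with two legs. Attach both legs to an interval to get a primitive element $E\in\mathcal A_c(\uparrow_1)$ of degree $d+1\ge2$.

Consider the continuous algebra endomorphism of $\mathcal A_c(\uparrow_1)$ which kills the single chord and fixes the primitive elements of higher degree. It fixes $E$, and it sends $Z$ of a knotted arc to $Z$ of the same arc with framing $0$. By Step 1, $E$ is therefore a limit of rational combinations of series $Z(J)$ with $J$ a zero-framed arc.

Let $X$ be an unknotted lower arc with framing $1$. For such $J$, the knot $X\circ J$ presents an integral homology sphere. By (2.3) with $n=d$, the series
$$(-1)^d\,c_+^{-1}\,\iota_d\big(\check Z(X)\circ E\big)$$
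agrees in degrees $\le d$ with a rational combination of invariants of integral homology spheres.

Now $\check Z(X)\circ E=\chi(e^{s/2}D'+\cdots)$, where $s$ is the strut and the omitted diagrams have more than $2d$ internal vertices. These contribute only to degrees greater than $d$. By Lemma 2.3(a), the displayed series is $-D$ plus terms of higher degree.

*Step 3: products.* Every diagram is a combination of products of a diagram of chords with connected closed diagrams. Split unions of the tangles from Steps 1 and 2 realize these products. This proves (1). $\square$

**3.3 The operators.** Present a Lagrangian cobordism as $W=W(X)$, and define continuous $K$-linear maps
$$\Phi_n:V_g\to V_h,\qquad\Phi_n(v)=\gamma_n(Q_X)^{-1}\,\iota_n\big(\check Z(X)\circ v\big).$$
By Proposition 1.5, $\gamma_n(Q_X(\Lambda_J))=\gamma_n(Q_X)$ for every regular $J$. So by Lemma 1.3 and (2.3), the series $\Phi_n\zeta(H)$ and $\zeta(W\circ H)$ agree in degrees $\le n$, for every state $H$.

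It follows that $\Phi_{n+1}$ and $\Phi_n$ agree in degrees $\le n$ on a dense subspace, and hence everywhere. Thus
$$\tau(W)=\lim_{n\to\infty}\Phi_n$$
exists, is continuous and $K$-linear, and sends $\zeta(H)$ to $\zeta(W\circ H)$. By density it is the only such map, so it does not depend on $X$.

Both $\tau(W_2)\tau(W_1)$ and $\tau(W_2\circ W_1)$ send $\zeta(H)$ to $\zeta(W_2\circ W_1\circ H)$, so they are equal. Both $\tau(\Sigma_g\times I)$ and the identity fix every $\zeta(H)$, so they are equal. Finally $\zeta(N_0)=1$, so for $g=0$ we have $\tau(W)1=\zeta(W)$. This proves (2). $\square$

**3.4 Conjugation.** The map $v\mapsto\overline{\tau(W)\overline v}$ is continuous and $K$-linear. By 2.5 it sends $\zeta(H)$ to $\zeta(\overline W\circ H)$. Hence it equals $\tau(\overline W)$.

For $u=\sum k_i\zeta(H_i)$ with $k_i\in K$ and $H_i\in\mathfrak Q(0,g)$, put
$$\langle u,v\rangle=\sum k_i\,\tau(H_i^t)\,v.$$
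We must show that this depends only on $u$. By density we may take $v=\zeta(H')$. Write $H'^{\,t}=W(X')$. The closed manifolds $H_i^t\circ H'$ and $H'^{\,t}\circ H_i$ coincide, so (1.2) and (2.3) give
$$\langle u,\zeta(H')\rangle\equiv\gamma_n(Q_{X'})^{-1}\,\iota_n\big(\check Z(X')\circ u\big)\qquad\text{for every }n.\tag{3.1}$$
The right side depends only on $u$, as required. Uniqueness of the form follows from density.

For $W\in\mathfrak Q(g,h)$ and $H\in\mathfrak Q(0,h)$ we have $(W^t\circ H)^t=H^t\circ W$. Hence $\langle\tau(W^t)u,v\rangle=\langle u,\tau(W)v\rangle$ for $u\in V_h^\circ$. Since $\overline{\tau(-W)u}=\tau(W^t)\overline u$, this proves (3). $\square$

**3.5 Truncations.** A continuous $K$-linear map sends the closure of $K_{>N}V_g$ into that of $K_{>N}V_h$. Conjugation also preserves these submodules. So $\tau(W)$, conjugation and the form descend to the quotients; for the first variable of the form, use (3.1). The identities and the density statement descend with them. This proves (4). $\square$

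**3.6 Comparison with [7].** In [7] a cobordism is recorded by a series of diagrams, and two such series are composed through a fixed tangle. That formula is a special case of the computation in 2.7. Let $T_g$ be the tangle of type $(g,g)$ whose $i$-th lower and upper arcs form a zero-framed clasp, and put
$$\ell_n(\alpha,\beta)=(-1)^{gn}(c_+c_-)^{-g}\,\iota_n\big(\beta\circ\check Z(T_g)\circ\alpha\big).$$
Let $Y_1$ and $Y_2$ be regular tangles of types $(f,g)$ and $(g,h)$. Define $\Lambda_1$ and $\Lambda_2$ as in 1.1, for the upper arcs of $Y_1$ and the lower arcs of $Y_2$. Then
$$A_{Y_2\circ T_g\circ Y_1}\sim A_{Y_1}\oplus A_{Y_2}\oplus\begin{pmatrix}\Lambda_1&\pm I\\ \pm I&\Lambda_2\end{pmatrix}.$$
If $\Lambda_1=0$ or $\Lambda_2=0$, the last block has determinant $(-1)^g$ and signature $(g,g)$. Applying (2.2) to $Y_1$, $Y_2$ and the composite gives
$$\zeta(Y_2\circ T_g\circ Y_1)\equiv\ell_n\big(\zeta(Y_1),\zeta(Y_2)\big).$$
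Up to the placement of the factors $\nu$, this is the gluing formula of [7], valid in total degrees $\le n$.

Two formulations in the 2005 text of [7] need correction, and they account for the wording of Theorem 3.1(3).

- The maps $\ell_n$ have no limit on *arbitrary* pairs of series. For two unknotted arcs with framing $2$, formula (2.2) shows that the constant term of $\ell_n$ is $(-3)^n$. So the composition in [7, Theorem 2.12], and with it the form $\langle\ ,\ \rangle$, must be restricted in one variable.
- Conjugation must use the total degree. Conjugation by internal degree is trivial on $\mathcal A_c$, whereas $Z$ distinguishes a trefoil from its mirror image. On $K$ the two conventions agree.

## 4. The Casson–Walker–Lescop invariant

The invariant of the filling can be read from the TQFT. Let $p:V_g\to K$ kill every diagram that meets the intervals and fix the others.

**4.1 Proposition.** *For every Lagrangian cobordism $W:g\to h$,*
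$$Z^{LMO}(\widehat W)=p\big(\tau(W)\,\zeta(N_g)\big).$$

*Proof.* The handlebody $\overline{N_h}$ is a Lagrangian cobordism $h\to0$. Both $\tau(\overline{N_h})$ and $p$ are continuous and $K$-linear, and both take the value $1$ on $Z(J)$ when $J$ has no closed components. By Step 1 of 3.2 they are equal. Now apply Theorem 3.1(2). $\square$

**4.2 The truncation $N=1$.** We have $K^{\le1}=\mathbb Q[\theta]/(\theta^2)$, where $\theta$ is the theta graph. For a rational homology sphere,
$$Z^{LMO}(M)=1+\tfrac14\lambda_W(M)\,\theta+\cdots,$$
where $\lambda_W$ is the Casson–Walker invariant in Walker's normalization [10, 13]. Lescop's normalization is $\frac12|H_1(M;\mathbb Z)|\,\lambda_W$. Thus $\tau^{\le1}$ is a non-degenerate, anomaly-free TQFT for the Casson–Walker–Lescop invariant.

**4.3 Mapping class groups.** The mapping cylinder of a homeomorphism of $\Sigma_g$ which preserves $L^b$ is Lagrangian. So $\tau$ and its truncations give linear representations of the stabilizer of $L^b$ in the mapping class group. This stabilizer contains the group $\mathcal L_g$ of [7], which preserves both $L^a$ and $L^b$, and in particular it contains the Torelli group.

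## References

[1] M. Atiyah, *Topological quantum field theories*, Publ. Math. IHÉS **68** (1988), 175–186.

[2] D. Bar-Natan, *On the Vassiliev knot invariants*, Topology **34** (1995), 423–472.

[3] D. Bar-Natan, S. Garoufalidis, L. Rozansky, D. Thurston, *The Århus integral of rational homology 3-spheres II: Invariance and universality*, Selecta Math. **8** (2002), 341–371.

[4] D. Bar-Natan, S. Garoufalidis, L. Rozansky, D. Thurston, *The Århus integral of rational homology 3-spheres III: The relation with the Le–Murakami–Ohtsuki invariant*, Selecta Math. **10** (2004), 305–324; arXiv:math/9808013.

[5] C. Blanchet, N. Habegger, G. Masbaum, P. Vogel, *Topological quantum field theories derived from the Kauffman bracket*, Topology **34** (1995), 883–927.

[6] D. Cheptea, K. Habiro, G. Massuyeau, *A functorial LMO invariant for Lagrangian cobordisms*, Geom. Topol. **12** (2008), 1091–1170; arXiv:math/0701277.

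[7] D. Cheptea, T. T. Q. Le, *A TQFT associated to the LMO invariant of three-dimensional manifolds*, Comm. Math. Phys. **272** (2007), 601–634. Statement numbers refer to the 2005 text, arXiv:math/0508220.

[8] R. Kirby, *A calculus for framed links in $S^3$*, Invent. Math. **45** (1978), 35–56.

[9] T. T. Q. Le, *An invariant of integral homology 3-spheres which is universal for all finite type invariants*, Amer. Math. Soc. Transl. Ser. 2 **179** (1997), 75–100.

[10] T. T. Q. Le, H. Murakami, J. Murakami, T. Ohtsuki, *A three-manifold invariant via the Kontsevich integral*, Osaka J. Math. **36** (1999), 365–395.

[11] T. T. Q. Le, J. Murakami, *The universal Vassiliev–Kontsevich invariant for framed oriented links*, Compositio Math. **102** (1996), 41–64.

[12] T. T. Q. Le, J. Murakami, *Parallel version of the universal Vassiliev–Kontsevich invariant*, J. Pure Appl. Algebra **121** (1997), 271–291.

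[13] T. T. Q. Le, J. Murakami, T. Ohtsuki, *On a universal perturbative invariant of 3-manifolds*, Topology **37** (1998), 539–574.

[14] W. B. R. Lickorish, *A representation of orientable combinatorial 3-manifolds*, Ann. of Math. **76** (1962), 531–540.

[15] J. Murakami, T. Ohtsuki, *Topological quantum field theory for the universal quantum invariant*, Comm. Math. Phys. **188** (1997), 501–520.

[16] V. Turaev, *Quantum Invariants of Knots and 3-Manifolds*, de Gruyter, 1994.
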